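\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\DC{\mathcal{DC}}
\def\W{\mathcal{W}}
\def\ol{\overline}

\title{Cup products and double knot-cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Blanchfield complex defines a homomorphism from the double knot-cobordism group $\DC_n$ to a double $L$-group. We show that this homomorphism does not classify high-dimensional knots, even modulo torsion. For $n=3$ and $n=5$ its kernel contains a $\Z^\infty$ summand of $\DC_n$, no non-zero element of which is represented by a knot with infinite cyclic group. For $n=2$ the kernel is infinitely generated.

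The new invariants come from cup products in the infinite cyclic cover. They survive stabilisation because of a rigidity theorem valid for all finite homology circles: on certain primary parts of the first cohomology of the cover, the cup product is forced to be that of a wedge of tori and circles.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-knot $K\colon S^n\hookrightarrow S^{n+2}$ is \emph{doubly slice} if it is an equatorial cross-section of the unknotted $S^{n+1}\subset S^{n+3}$. Dividing the monoid of $n$-knots by the doubly slice knots gives Stoltzfus' \emph{double knot-cobordism group} $\DC_n$ \cite{St}. Thus $K$ is zero in $\DC_n$ when $K\#J$ is doubly slice for some doubly slice $J$. Knots and discs are oriented and locally flat throughout.

For ordinary knot-cobordism with $n\geq2$, Kervaire \cite{Ke} and Levine \cite{L69} showed that the knot group is irrelevant and that a form over $\Z[z,z^{-1}]$ decides everything. With a view to a similar classification of $\DC_n$, Orson \cite{O1,O2} introduced double $L$-theory and the homomorphism
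\[\sigma^{DL}\colon\DC_n\to DL^{n+1}(\Lambda,P),\qquad \Lambda=\Z[z,z^{-1},(1-z)^{-1}],\]
where $P$ is the set of Alexander polynomials. It records the chain complex of the infinite cyclic cover together with its duality, and in particular Levine's signatures \cite{L89}. We prove that $\sigma^{DL}$ can miss a summand of infinite rank.

\begin{theorem}\label{thm:main}
Let $n=3$ or $n=5$. There are a homomorphism $\kappa\colon\DC_n\to\bigoplus_\infty\Z$ and a family of smooth $n$-knots $J_d$ such that:
\begin{enumerate}
\item[(i)] the elements $\kappa(J_d)$ form a basis;
\item[(ii)] each $J_d$ has hyperbolic Blanchfield form, and $\sigma^{DL}(J_d)=0$;
\item[(iii)] all the $J_d$ have the same group $\Z^{n+1}\rtimes\Z$;
\item[(iv)] $\kappa$ vanishes on every knot whose first Alexander module is finite.
\end{enumerate}
In particular $\ker\sigma^{DL}$ contains a $\Z^\infty$ summand of $\DC_n$.
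\end{theorem}

By (i) and (iv), no non-zero multiple of $J_d$ is equivalent to a knot with group $\Z$. So the first step of the Kervaire--Levine argument, which kills the commutator subgroup, cannot be carried out in $\DC_n\otimes\Q$. As the knots are smooth, the theorem also holds for the smooth double knot-cobordism group.

In dimension two the same construction gives invariants modulo $2$.

\begin{theorem}\label{thm:two}
There is a homomorphism $\DC_2\to\bigoplus_\infty\Z/2\Z$ which takes a family of Cappell--Shaneson $2$-knots in $\ker\sigma^{DL}$ to a basis.
\end{theorem}

Our invariants are defined for every $n\geq2$, given a suitable polynomial of degree $n+1$. The dimensions in Theorem \ref{thm:main} are restricted by the construction of examples, which needs a Cappell--Shaneson polynomial without real roots. We know of no Cappell--Shaneson polynomial of degree above seven (see \cite{EIP}), and we do not settle the other dimensions.

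\subsection{Earlier obstructions}

Sumners \cite{Su} found that an odd-dimensional doubly slice knot has a hyperbolic Seifert form. Several obstructions go beyond this. Ruberman \cite{R1,R2} used Casson--Gordon invariants, and Orson and Powell \cite{OP} used $L^{(2)}$-signatures. Closest to the present paper, Levine \cite{L83} obtained an obstruction from the ring structure in cohomology. Hillman \cite{Hi} observed that Cappell--Shaneson $2$-knots are not doubly slice.

These results show that a given knot is not doubly slice. They do not by themselves show that it is non-zero in $\DC_n$, because a doubly slice summand creates many new ways of splitting the homology. At the end of \cite[Chapter 7]{O1}, Orson notes that double $L$-theory forgets products and proposes to incorporate them into an invariant. The homomorphism $\kappa$ is an invariant of this kind.

\subsection{A motivating example}

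At first sight, stabilisation ought to destroy every obstruction that comes from products of three or more classes.

\begin{example}\label{ex:cubic}
Let $c$ be a trilinear form on a vector space, invariant under an automorphism $\tau$ with $1-\tau$ invertible. As a model for a doubly slice knot, call a cubic function \emph{split} if it vanishes on two complementary invariant subspaces. The function
\[c'(y,u,w)=c(y,u,w)-c(y,y,y)\]
is split by $\{y=0\}$ and $\{y=u=w\}$. The sum $c(x,x,x)+c'(y,u,w)$ is split by $\{y=x,\,u=0\}$ and $\{y=\tau x,\,w=0\}$. Hence $c(x,x,x)$ is always stably split.
\end{example}

Our main technical result, Theorem \ref{thm:decomp}, says that for suitable eigenvalues of $\tau$ the mixed term $c(y,u,w)$ cannot occur in a knot exterior or a slice disc exterior. Only diagonal products occur. A double slicing then has to match the diagonal entries in cancelling pairs, so these entries can be counted with signs. This count is $\kappa$.

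\subsection{Organisation}

Section \ref{sec:circles} proves a vanishing result for cup products, and Section \ref{sec:decomp} derives the Decomposition Theorem from it. The invariant is constructed in Section \ref{sec:invariant}. Section \ref{sec:poly} supplies the polynomials. In Section \ref{sec:real} we build the knots and compare with double $L$-theory.

\section{Homology circles}\label{sec:circles}

\subsection{Conventions}

A \emph{homology circle} is a space $Y$ of the homotopy type of a finite CW complex, with a map to $S^1$ inducing an isomorphism on integral homology. Exteriors of knots and of slice discs are examples. Let $\ol Y$ be the infinite cyclic cover and $\tau$ its preferred deck transformation. Write $H_k$ and $H^k$ for the homology and cohomology of $\ol Y$ with complex coefficients.

An algebraic unit $\lambda$ is \emph{exceptional} if $1-\lambda$ is also a unit. This property is preserved by inversion and by Galois conjugation.

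\begin{lemma}\label{lem:eigen}
The spaces $H_k$ are finite dimensional. If an algebraic unit is an eigenvalue of $\tau$ on $H_k$ with $k>0$, then it is exceptional.
\end{lemma}

\begin{proof}
For $k>0$, the Wang sequence shows that $\tau-1$ is surjective on the finitely generated $\Z[\tau^{\pm1}]$-module $H_k(\ol Y;\Z)$. So this module is killed by some $p(\tau)$ with $p(1)=1$. If a unit $\lambda$ is an eigenvalue, then $1-\lambda$ divides $p(1)-p(\lambda)=1$.
\end{proof}

Let $H_k^\lambda$ and $H^k_\lambda$ be the generalised $\lambda$-eigenspaces of $\tau_*$ and $\tau^*$. They are dual to each other, and we say their elements have \emph{weight} $\lambda$. Weights multiply under cup product, which we write as juxtaposition, and capping with a class of weight $\alpha$ divides weights by $\alpha$. It follows that both factors of the Jordan decomposition $\tau=\tau_s\tau_u$ respect cup and cap products.

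\subsection{A vanishing result}

We shall twist by the local system $\exp(s\xi)$, as in the theory of closed one-forms \cite{Fa}. The argument combines two known ideas. Cup products with tangent directions vanish at a general point of a torus of characters (Green and Lazarsfeld \cite{GL}). The exponential of an irrational direction is Zariski dense, which is the source of the rationality theorems of Dimca, Papadima and Suciu \cite{DPS}. Here weights replace the K\"ahler or formality hypotheses of those papers, and a Noetherian skew Laurent ring makes up for the fact that $\ol Y$ is an infinite complex.

Put $E=\C[\delta]/(\delta^2)$.

\begin{proposition}\label{prop:vanish}
Let $\xi,\theta\in H^1_\alpha$ and $\zeta\in H^1_\beta$, and put $\Xi=\xi+\delta\theta$. Assume that $\zeta$ vanishes on the kernel of $\xi\colon H_1(\ol Y;\Z)\to\C$. Let $\lambda\in\C^\times$ satisfy
\begin{equation}\label{eq:gaps}
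H^2_{\lambda\alpha^N}=0\quad\text{and}\quad H^1_{\lambda\beta\alpha^{-N}}=0\qquad\text{for all }N\geq2.
\end{equation}
If $y\in E\otimes H^1_\lambda$ and $\Xi y=0$, then $\zeta y\in\Xi\cdot(E\otimes H^1_{\lambda\beta/\alpha})$.
\end{proposition}

\begin{proof}
We prove the following homological statement:
\begin{equation}\label{eq:dual}
c\in E\otimes H_2^{\lambda\beta},\quad \Xi\cap c=0\qquad\Longrightarrow\qquad\zeta\cap c\in\Xi\cap(E\otimes H_2).
\end{equation}
This suffices. Pair $E\otimes H^k$ perfectly with $E\otimes H_k$ by taking the coefficient of $\delta$. If $\zeta\cap c=\Xi\cap c'$, then $\langle\zeta y,c\rangle=\pm\langle\Xi y,c'\rangle=0$. So $\zeta y$ annihilates the kernel of $\Xi\cap-$ in weight $\lambda\beta$, and hence lies in the image of the adjoint map, which is multiplication by $\pm\Xi$.

\medskip\noindent\emph{Step 1: twisted coefficients.}
Take $Y$ to be a finite complex with universal cover $\widetilde Y$. Write $\pi_1(Y)=G\rtimes\langle\mu\rangle$, where $G=\pi_1(\ol Y)$ and $\mu$ induces $\tau$. Put $B=E[x]$ and $R=B[[s]]$. Let $\sigma$ be the $E$-algebra automorphism of $R$ with $\sigma(x)=x+1$ and $\sigma(s)=\alpha s$.

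The operator $\tau_u^x$ is polynomial in $x$, so there is a homomorphism
\[\Xi_x=\xi_x+\delta\theta_x\colon G\to B;\qquad g\mapsto\Xi(\tau_u^x[g]).\]
It satisfies $\Xi_x(\mu g\mu^{-1})=\alpha\,\Xi_{x+1}(g)$. The character $\chi=\exp(s\Xi_x)\colon G\to R^\times$ therefore satisfies $\chi(\mu g\mu^{-1})=\sigma\chi(g)$. Sending $\mu$ to $t$ extends $\chi$ to a ring homomorphism from $\Z[\pi_1(Y)]$ to the skew Laurent ring $S=R[t,t^{-1};\sigma]$, which is Noetherian. The complex
\[C=R\otimes_{\Z G}C_*(\widetilde Y)=S\otimes_{\Z[\pi_1(Y)]}C_*(\widetilde Y)\]
is finitely generated over $S$, and $C/sC=C_*(\ol Y;B)$. There is an exact sequence
\[H_2(C)\xrightarrow{\rho}B\otimes H_2\xrightarrow{b}H_1(C)\xrightarrow{s}H_1(C)\xrightarrow{\rho}B\otimes H_1.\]

Choose lifts of the cells of $\ol Y$ as a $\Z G$-basis. We use the standard description of the cap product with a degree one class $\eta$: up to sign, it is induced by replacing each entry $\sum n_gg$ of the boundary matrix by $\sum n_g\eta(g)$. In particular $\rho b=\pm\,\Xi_x\cap-$.

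Let $T\subset H_1(C)$ consist of the elements killed by a power of $s$. The kernels of the powers of $s$ are $S$-submodules, so $s^rT=0$ for some $r$. On $B\otimes H_k$ the element $t$ acts by $\sigma\otimes\tau_*$. This action is locally finite, with generalised eigenspaces $B\otimes H_k^\nu$. Since $\ker s=\operatorname{im}b$, induction on the power of $s$ shows that $t$ is locally finite on $T$ as well, so $T$ is a sum of weight spaces. The map $\rho$ preserves weights, $s$ multiplies them by $\alpha$, and $b$ divides them by $\alpha$. Also $T\cap\ker\rho=sT$.

\medskip\noindent\emph{Step 2: lifting $c$.}
Let $c$ be as in \eqref{eq:dual} and put $c_x=\tau_u^{-x}c$. Then $\Xi_x\cap c_x=\tau_u^{-x}(\Xi\cap c)=0$. Hence $b(c_x)=sw_2$ with $w_2\in T$ of weight $\lambda\beta\alpha^{-2}$. By \eqref{eq:gaps} we have $\rho(w_2)=0$, so $w_2=sw_3$ with $w_3\in T$ of weight $\lambda\beta\alpha^{-3}$. Continuing, we find $b(c_x)\in s^rT=0$. Thus $c_x$ is the reduction of a cycle $\tilde c\in C_2$.

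\medskip\noindent\emph{Step 3: differentiating the lift.}
Let $\mathbb K$ be the fraction field of $\C[x][[s]]$. Distinct exponentials $e^{sp}$, $p\in\C[x]$, are linearly independent over $\C(x,s)$. Moreover $\xi_x(g)=0$ implies $\xi(g)=0$, and so $\zeta(g)=0$. Consequently
\[e^{s\xi_x(g)}\mapsto\zeta(g)\,e^{s\xi_x(g)}\]
defines a $\C(x,s)$-linear derivation of the algebra spanned by these elements. In characteristic zero it extends to a derivation $D$ of $\mathbb K$, not necessarily continuous. Extend $D$ to $\mathbb K\otimes E$ by $D\delta=0$. As $\chi(g)=e^{s\xi_x(g)}(1+s\delta\theta_x(g))$, we have $D\chi(g)=\zeta(g)\chi(g)$.

Apply $D$ to the coefficients of the equation $\partial\tilde c=0$. This gives $\partial'\tilde c=-\partial(D\tilde c)$, where $\partial'$ has entries $\sum n_g\zeta(g)\chi(g)\in R$. The chain $\tilde c$ is a finite sum, so we can clear the denominators of $D\tilde c$. It follows that $\partial'\tilde c$ is a cycle whose class $a\in H_1(C)$ is killed by a non-zero element of $\C[x][[s]]$. Write this element as $s^l(p_0+sp_1+\cdots)$ with $0\neq p_0\in\C[x]$. Then $(p_0+sp_1+\cdots)a\in T$. Since $\rho(a)=\pm\,\zeta\cap c_x$, we obtain $p_0\,(\zeta\cap c_x)\in\rho(T)$.

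The quotient $(B\otimes H_1)/\rho(T)$ is a finitely generated $\C[x]$-module on which $t$ acts. The support of its torsion submodule is finite and invariant under $x\mapsto x+1$, hence empty. Therefore $\zeta\cap c_x=\rho(w)$ for some $w\in T$, which we may take to have weight $\lambda$.

\medskip\noindent\emph{Step 4: the order of $w$.}
Suppose $s^Nw=0\neq s^{N-1}w$. Then $s^{N-1}w$ is the image under $b$ of a class of weight $\lambda\alpha^N$, so $N=1$ by \eqref{eq:gaps}. Thus $sw=0$, so $w=b(c')$ for some $c'$, and $\zeta\cap c_x=\pm\,\Xi_x\cap c'$. Setting $x=0$ proves \eqref{eq:dual}.
\end{proof}

\section{Decomposition of cup products}\label{sec:decomp}

\begin{definition}\label{def:rigid}
Let $f\in\Z[z]$ be monic and irreducible of degree $m\geq3$, with roots $\alpha_1,\dots,\alpha_m$ whose product is $1$. We call $f$ \emph{rigid} if, for all distinct $i,j,k$, none of the following units is exceptional:
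\[\text{(a) }\ \alpha_i^N\ \ (N\geq2),\qquad\text{(b) }\ \alpha_j\alpha_i^N\ \ (N\neq0,1),\qquad\text{(c) }\ \alpha_j\alpha_k\alpha_i^{-N}\ \ (N\geq1).\]
\end{definition}

Fix a rigid $f$ and a homology circle $Y$. Let $U=U(Y)$ be the $f$-primary part of $H^1(\ol Y;\Q)$. Letting $z$ act as $\tau_s$ makes $U$ a vector space over $F=\Q[z]/(f)$, and subspaces of $U$ will always be $F$-subspaces.

Put $V_i=H^1_{\alpha_i}$, and write $v=v_1+\dots+v_m$ for the weight decomposition of $v\in U$. The map $v\mapsto v_i$ identifies $V_i$ with $U\otimes_F\C$, formed using the embedding $z\mapsto\alpha_i$. For a subspace $L\subset U$, let $L_i\subset V_i$ be the corresponding complex subspace. Call $\xi\in L_i$ \emph{generic} if it lies in no $L'_i$ with $L'\subsetneq L$. Generic elements exist because there are only countably many $L'$.

Put $L^\perp=\{w\in U\mid Lw=0\}$. This is a subspace because $\tau_s$ is multiplicative. We write $v\perp w$ if $(Fv)(Fw)=0$, or equivalently if $v_iw_k=0$ for all $i,k$. Note that $V_iV_i=0$, by (a) and Lemma \ref{lem:eigen}.

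\begin{lemma}\label{lem:generic}
Let $\xi\in L_i$ be generic and let $k\neq i$.
\begin{enumerate}
\item[(i)] $\xi V_k=L_iV_k=V_iL_k$.
\item[(ii)] The kernel of multiplication by $\xi$ on $V_k$ is $(L^\perp)_k$.
\item[(iii)] If $v\in U$ and $v\perp v$, then $v\in U^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation on $g\in H_1(\ol Y;\Z)$ has the form $\operatorname{tr}_{F/\Q}\circ\,\varphi$ for an $F$-linear map $\varphi\colon L\to F$, and on $L_j$ it is the complexification of $\varphi$. If $\xi(g)=0$ then $\xi\in(\ker\varphi)_i$, so $\varphi=0$. Hence every $\zeta\in L_j$ vanishes on the kernel of $\xi$, as Proposition \ref{prop:vanish} requires.

(i) Apply that proposition with $\zeta\in L_k$, $\theta=0$ and $\lambda=\alpha_i$. Condition \eqref{eq:gaps} follows from (a), (b) and Lemma \ref{lem:eigen}. As $\xi V_i=0$, we obtain $V_iL_k\subset\xi V_k\subset L_iV_k$. Exchanging $i$ and $k$ gives $L_iV_k\subset V_iL_k$.

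(ii) Let $j\neq i,k$ and $\theta\in V_i$. Apply the proposition with $\zeta\in L_j$ and $\lambda=\alpha_k$. Now \eqref{eq:gaps} follows from (b) and (c), and (c) also gives $H^1_{\alpha_j\alpha_k/\alpha_i}=0$. So for $y,y'\in V_k$,
\begin{equation}\label{eq:transfer}
(\xi+\delta\theta)(y+\delta y')=0\qquad\Longrightarrow\qquad L_jy=L_jy'=0.
\end{equation}
In particular $\xi y=0$ implies $L_jy=0$ for every $j\neq i,k$. There is such a $j$ because $m\geq3$. Repeating the argument with a generic element of $L_j$ in place of $\xi$ gives $L_iy=0$. Finally $L_ky=0$ automatically. Hence $y\in(L^\perp)_k$, and the converse is clear.

(iii) Take $L=Fv$, so that each $v_i$ is generic in $L_i$. Let $i,j,k$ be distinct and let $\theta\in V_i$. By (i) there is $y'\in V_k$ with $\theta v_k=-v_iy'$. Since $v_iv_k=0$, we have $(v_i+\delta\theta)(v_k+\delta y')=0$. Then $v_jy'=0$ by \eqref{eq:transfer}, and so $v_iy'=0$ by (ii). Thus $\theta v_k=0$, as required.
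\end{proof}

\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
Let $f$ be rigid and let $Y$ be a homology circle. There is a decomposition
\[U=U^\perp\oplus Fe^1\oplus\dots\oplus Fe^r\]
such that two elements of $U$ are orthogonal if and only if their supports are disjoint. Here the \emph{support} of an element is the set of $a$ for which its $e^a$-coordinate is non-zero. Modulo $U^\perp$, the vectors $e^a$ are unique up to order and multiplication by elements of $F^\times$.
\end{theorem}

\begin{proof}
Suppose $L\neq0$ is a subspace with $U=L\oplus L^\perp$. Then $L\cap U^\perp=0$, so by Lemma \ref{lem:generic}(iii) no non-zero element of $L$ is orthogonal to itself.

By parts (i) and (ii) of that lemma, multiplication $\xi\colon L_2\to L_1V_2$ is bijective for \emph{every} generic $\xi\in L_1$. Its determinant is a non-zero homogeneous polynomial of positive degree on $L_1$. The zero set of this polynomial is covered by the countably many hyperplanes $L'_1$, for $L'$ a hyperplane of $L$. An irreducible complex variety is not a countable union of proper subvarieties, so the zero set contains one of the $L'_1$.

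Applying Lemma \ref{lem:generic}(ii) to a generic element of this $L'_1$, we find $0\neq e\in L\cap(L')^\perp$. As $e$ is not orthogonal to itself, $L=Fe\oplus L'$. For the same reason $L'\cap(L')^\perp=0$, so $U=L'\oplus(L')^\perp$ and the argument can be repeated with $L'$. Starting from any complement of $U^\perp$, we obtain a basis $e^1,\dots,e^r$ of that complement consisting of pairwise orthogonal vectors.

The products $e^a_1e^a_2$ span $V_1V_2$, which has dimension $r$ by Lemma \ref{lem:generic} with $L=U$. So they are linearly independent. Expanding $v_1w_2$ now shows that orthogonal elements $v,w$ have disjoint supports, and the converse is immediate. The members of a second such system have $r$ disjoint non-empty supports, which proves uniqueness.
\end{proof}

\section{Cup products as a doubly slice obstruction}\label{sec:invariant}

Let $f$ be rigid of degree $m=n+1$, and let $\operatorname{N}\colon F\to\Q$ be the norm.

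\begin{definition}
The abelian group $\W_f$ has generators $\langle d\rangle$, for $d\in\Q^\times$, and relations
\[\langle\operatorname{N}(\mu)\,d\rangle=\langle d\rangle\quad(\mu\in F^\times),\qquad\langle-d\rangle=-\langle d\rangle.\]
We put $\langle0\rangle=0$.
\end{definition}

Counting generators gives a homomorphism $\W_f\to\Z/2\Z$. If $f$ has no real roots then non-zero norms are positive, and $\W_f$ is free abelian on the set $\Q_{>0}/\operatorname{N}(F^\times)$.

Let $K$ be an $n$-knot with exterior $X_K$, and let $M_K=X_K\cup(D^{n+1}\times S^1)$ be the result of surgery on $K$. Up to homotopy, $\ol M_K$ is obtained from $\ol X_K$ by attaching an $(n+1)$-cell. As $n\geq2$, restriction is an isomorphism on $H^1$ and is injective on $H^2$. So we may regard $U=U(X_K)$ as a subspace of $H^1(\ol M_K;\Q)$ without changing the relation $\perp$.

Let $[\ol M_K]\in H_m(\ol M_K;\Z)$ be the image of the fundamental class of $M_K$ under the boundary map of the Wang sequence. For $v\in U$ define
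\[q(v)=\frac{\langle v_1v_2\cdots v_m,[\ol M_K]\rangle}{\prod_{i<j}(\alpha_i-\alpha_j)}.\]
An automorphism of $\C$ permutes the $v_i$ as it permutes the $\alpha_i$, so $q(v)$ is rational. With the notation of Theorem \ref{thm:decomp}, orthogonality gives
\begin{equation}\label{eq:diagonal}
q\Big(u+\sum_a\mu_ae^a\Big)=\sum_a\operatorname{N}(\mu_a)\,q(e^a)\qquad(u\in U^\perp,\ \mu_a\in F).
\end{equation}
By \eqref{eq:diagonal} and the uniqueness in Theorem \ref{thm:decomp}, the element
\[\kappa_f(K)=\sum_{a=1}^r\langle q(e^a)\rangle\in\W_f\]
depends only on $K$. It is zero if $H_1(\ol X_K;\Q)$ has no $f$-primary part.

\begin{theorem}\label{thm:kappa}
The invariant $\kappa_f$ defines a homomorphism $\DC_n\to\W_f$.
\end{theorem}

\begin{proof}
The exterior of $K\#K'$ is the union of $X_K$ and $X_{K'}$ along $S^1\times D^n$, so its infinite cyclic cover is homotopy equivalent to $\ol X_K\vee\ol X_{K'}$. Hence $U(X_{K\#K'})$ is the orthogonal sum of $U(X_K)$ and $U(X_{K'})$. The inclusion of the first summand is induced by the degree one map $M_{K\#K'}\to M_K$ which collapses $X_{K'}$ to the exterior of the unknot. It therefore preserves $q$, and so does the inclusion of the second summand. Thus $\kappa_f$ is additive.

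Now let $K$ be doubly slice, and let $W_\pm$ be the exteriors of the two slice discs. These are homology circles with boundary $M_K$, and $W_+\cup_{X_K}W_-\simeq S^1$. By Mayer--Vietoris, $U$ is the sum of the images of $U(W_+)$ and $U(W_-)$. The function $q$ vanishes on both images, because $[\ol M_K]$ is zero in $\ol W_\pm$.

Let $I=\{a\mid q(e^a)\neq0\}$, and let $L_\pm\subset F^I$ be the coordinate projections of the two images, so that $L_++L_-=F^I$. Apply Theorem \ref{thm:decomp} to $W_+$, and note that restriction to $X_K$ preserves orthogonality. An element of $U(W_+)^\perp$ restricts to an element orthogonal to itself, which has empty support. The remaining basis vectors restrict to elements with disjoint supports. So $L_+$ has a basis of vectors with disjoint supports in $I$.

By \eqref{eq:diagonal}, none of these supports is a single point. Hence $\dim L_+\leq|I|/2$, and in the same way $\dim L_-\leq|I|/2$. Both inequalities must be equalities. The supports of the basis of $L_+$ therefore partition $I$ into pairs $\{a,b\}$, and for each pair there are $\mu_a,\mu_b\in F^\times$ with
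\[\operatorname{N}(\mu_a)\,q(e^a)+\operatorname{N}(\mu_b)\,q(e^b)=0.\]
So $\langle q(e^a)\rangle+\langle q(e^b)\rangle=0$ for each pair, and $\kappa_f(K)=0$.
\end{proof}

\section{Examples of rigid polynomials}\label{sec:poly}

A monic integer polynomial whose roots have product $1$ is a \emph{Cappell--Shaneson polynomial} if the product of each non-empty proper subset of its roots is exceptional \cite{CS,EIP}. Equivalently, its companion matrix $A$ satisfies $\det(1-\bigwedge^iA)=\pm1$ for $0<i<m$. Infinite families of degrees $3$, $4$ and $6$ are known; see \cite{EIP}. We need examples which are also rigid, and we verify both properties.

Put $h(x)=2\sinh(|x|/2)$, so that $h(x)\geq|x|$. For $\beta\in\C^\times$ we have
\begin{equation}\label{eq:estimate}
\frac{|1-\beta|^2}{|\beta|}=h(\log|\beta|)^2+4\sin^2\big(\tfrac12\arg\beta\big).
\end{equation}
If $\beta$ is exceptional, the product of $|1-\beta|/|\beta|^{1/2}$ over the conjugates of $\beta$ is $1$. So a unit $\beta$ is not exceptional if the product of $h(\log|\beta|)$ over its conjugates exceeds $1$.

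When the Galois group of $f$ is $2$-transitive, the case $N=-1$ of (b) always holds. Indeed $\prod_{i\neq j}|1-\alpha_j/\alpha_i|=|\operatorname{disc}f|$, which exceeds $1$ by Minkowski's theorem.

\begin{lemma}\label{lem:cubic}
For $a\geq9$, the polynomial $z(z-1)(z+a)-1$ is a rigid Cappell--Shaneson polynomial.
\end{lemma}

\begin{proof}
It does not vanish at $\pm1$, so it is irreducible. Its value at $1$ is $-1$, and a product of two roots is the inverse of the third, so it is Cappell--Shaneson. The roots satisfy $\alpha_1<-8$, $-\frac18<\alpha_2<0$ and $1<\alpha_3<2$.

Let $N\geq2$. For $i=1,2,3$ the algebraic integer $(\alpha_i^N-1)/(\alpha_i-1)$ has modulus greater than $7,\frac78,1$ respectively, so it is not a unit. This proves (a), and also (c), since $\alpha_j\alpha_k\alpha_i^{-N}=\alpha_i^{-N-1}$.

As $(\alpha_j\alpha_i^N)^{-1}=\alpha_k\alpha_i^{1-N}$, it is enough to prove (b) for $N\geq2$. For $i=1,2,3$ and either choice of $j$, the number $|1-\alpha_j\alpha_i^N|$ exceeds $3,\frac78,1$ respectively. Each $i$ occurs equally often among the conjugates, so the norm is not $\pm1$.
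\end{proof}

\begin{lemma}\label{lem:quartic}
The polynomial $f_4=(z-1)^4+z$ is a rigid Cappell--Shaneson polynomial. It has no real roots and is irreducible modulo $2$.
\end{lemma}

\begin{proof}
It is positive on $\R$ and reduces to $z^4+z+1$ modulo $2$. Its resolvent cubic, whose roots are the numbers $\alpha_i\alpha_j+(\alpha_i\alpha_j)^{-1}$, is $g(y)=y^3-6y^2+8y-1$. This is irreducible, so the Galois group of $f_4$ contains $A_4$ and is $2$-transitive. The equalities $f_4(1)=1$ and $g(2)=-1$ show that $f_4$ is Cappell--Shaneson.

The roots have moduli $e^{\pm\ell}$ with $\ell\geq0$, and the largest root of $g$ is $2\cosh2\ell$. Since $g(4)<0$, the number $y=2\cosh\ell$ exceeds $\sqrt6$. Thus $h(2\ell)^2=y^2-4>1$, which proves (a). For (b) with $|N|\geq2$, the product over the twelve ordered pairs is
\[h((N+1)\ell)^4\,h((N-1)\ell)^8\geq h(3\ell)^4h(\ell)^8=\big((y-2)^3(y+1)^2\big)^2.\]
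This exceeds $1$, because $(\sqrt6-2)^3(\sqrt6+1)^2>1.08$. Finally (c) follows from (b), as $\alpha_j\alpha_k\alpha_i^{-N}=(\alpha_l\alpha_i^{N+1})^{-1}$ with $l$ the fourth index.
\end{proof}

\begin{lemma}\label{lem:sextic}
The polynomial
\[f_6=z^6-7z^5+20z^4-26z^3+19z^2-7z+1\]
is a rigid Cappell--Shaneson polynomial. It has no real roots and is irreducible modulo $2$.
\end{lemma}

\begin{proof}
Modulo $2$ it is the irreducible polynomial $z^6+z^5+z^2+z+1$. Modulo $3$ its irreducible factors are $z+1$ and $z^5+z^4+z^3+z+1$. The Galois group thus contains a $6$-cycle and a $5$-cycle. So it is $PGL_2(\mathbb F_5)$ or $S_6$, and in either case it is $3$-transitive.

We have $f_6(1)=1$, so the roots are exceptional. Now work modulo a prime of the splitting field. If $\alpha_i\alpha_j\equiv1$, then $\alpha_i$ is a root of $f_6(z)-z^6f_6(z^{-1})=z^4-z^2$, so $\alpha_i\equiv\alpha_j\equiv-1$. This is impossible, as $f_6(-1)=81$ and $f_6'(-1)=-244$ are coprime. If $\alpha_i\alpha_j\alpha_k\equiv1$, then $f_6\equiv(z^3-az^2+bz-1)(z^3-a'z^2+b'z-1)$, where
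\[a+a'\equiv b+b'\equiv7,\qquad aa'\equiv13,\qquad bb'\equiv12,\qquad ab'+a'b\equiv24.\]
We may assume $(b,b')\equiv(3,4)$. Then $(a,a')\equiv(3,4)$, which contradicts $aa'\equiv13$. Products of four or five roots are inverses of products already considered. So $f_6$ is Cappell--Shaneson.

To four decimal places, the roots in the upper half plane are
\[\gamma_1=2.5464+1.4268\,\mathrm i,\qquad\gamma_2=0.5594+0.6401\,\mathrm i,\qquad\gamma_3=0.3942+0.0838\,\mathrm i.\]
The numbers $\ell_a=\log|\gamma_a|$ are approximately $1.0712$, $-0.1624$ and $-0.9088$, and their sum is exactly zero. Put
\[p=|\ell_1\ell_2\ell_3|>0.157,\qquad Q(x)=\prod_{a\neq b}|\ell_b+x\ell_a|=Q(1-x).\]
The function $Q$ is the modulus of a polynomial with only real roots, and its only zero in $[2,\infty)$ lies between $6.5$ and $7$. So $Q$ is log-concave on $[2,6.5]$ and increasing on $[7,\infty)$. Since $Q(2)>3.3$, $Q(6.5)>30$ and $Q(7)>200$, we have $Q(x)>3$ for all $x\in\frac12\Z$ with $x\geq2$.

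For the units $\beta$ in (a), (b) and (c), the product of $\big|\log|\beta|\big|$ over the $6$, $30$ and $60$ choices of indices is the square of
\[N^3p,\qquad|N+1|^3\,p\,Q(N)^2,\qquad64\,\big((N+1)^3p\big)^4\,Q(N)^2\,Q(1+N/2)\]
respectively. These exceed $1$ in all the required cases with $|N|\geq2$.

It remains to treat (c) with $N=1$. Here $Q(1)=p^2$ and $Q(3/2)>0.42$, so the third expression exceeds $0.04$. Two of its factors, both equal to $|\ell_2|<0.163$, come from the units $\gamma_2\gamma_a/\ol\gamma_a$ with $a=1,3$. Their arguments are about $1.87$ and $1.27$, and lie in $[\pi/3,\pi]$. By \eqref{eq:estimate} we may replace these two factors by $1$, and likewise for the complex conjugate units. As $0.04/0.163^2>1$, this case follows too.
\end{proof}

\section{Realisation and comparison with double $L$-theory}\label{sec:real}

\subsection{Building the knots}

Let $f$ be a rigid Cappell--Shaneson polynomial of degree $m=n+1$, and let $M_0$ be the mapping torus of its companion matrix $A$ acting on the torus $T^m$. The manifold $M_0$ is aspherical, and it is parallelisable because $SL_m(\R)$ is connected. By the Wang sequence it has the homology of $S^1\times S^m$. As $1-A$ is invertible, the group $\pi_1(M_0)=\Z^m\rtimes\langle\mu\rangle$ is normally generated by $\mu$.

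Surgery on a loop representing $\mu$ therefore gives a homotopy sphere. This is homeomorphic to $S^{n+2}$, by Freedman's theorem \cite{Fr} when $n=2$. The belt sphere of the surgery is a \emph{Cappell--Shaneson knot} $K$, with $M_K=M_0$ \cite{CS}.

For this knot $U=H^1(T^m;\Q)$ is spanned over $F$ by one vector $e$. The classes $e_1,\dots,e_m$ form a basis of $H^1(T^m;\C)$, so $q_0=q(e)$ is non-zero and $\kappa_f(K)=\langle q_0\rangle$. Other values are obtained by a variant of Kervaire's construction \cite{Ke} of a knot with prescribed group.

\begin{proposition}\label{prop:realise}
Suppose $m=2k\geq4$. For every integer $d\geq1$ there is a smooth $n$-knot $K_d$ with group $\pi_1(M_0)$ such that $\kappa_f(K_d)=\langle dq_0\rangle$ and $H_*(\ol X_{K_d};\Z)$ has no $\Z$-torsion.
\end{proposition}

\begin{proof}
Apply framed surgery below the middle dimension \cite[Theorem 1.2]{Wa} to the map from $d$ disjoint copies of $M_0$ to $M_0$. This gives a stably parallelisable $(2k+1)$-manifold $M$ and a $k$-connected map $M\to M_0$ of degree $d$. We have $H_i(M)=0$ for $1<i<k$. Since $M_0$ is aspherical and $H_k(M_0)=0$, the Hurewicz map $\pi_k(M)\to H_k(M)$ is onto.

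Let $X\subset M$ be the exterior of a loop representing $\mu$, and let $\Sigma\supset X$ be the result of a framed surgery on this loop. Then $\Sigma$ is $(k-1)$-connected and $H_k(\Sigma)\cong H_k(X)\cong H_k(M)$. By general position, every class in $H_k(\Sigma)$ is represented by an embedded $k$-sphere in $X$.

Kervaire and Milnor \cite[\S\S5--6]{KM} convert a closed, $(k-1)$-connected, stably parallelisable $(2k+1)$-manifold into a homotopy sphere by finitely many framed surgeries on $k$-spheres. At each step, any embedded sphere in the required homology class may be used. We choose it in $X$, so that the surgery is also a surgery on $M$. It does not change $\pi_i(M)$ for $i<k$, and the map to the aspherical manifold $M_0$ extends over its trace. So the map is still $k$-connected of degree $d$, and the next sphere can again be chosen in $X$.

At the end $\Sigma$ is a homotopy sphere, which we make standard by connected sum with its inverse. Let $K_d\subset\Sigma$ be the belt sphere of the surgery on $\mu$. Then $M_{K_d}\to M_0$ is $k$-connected of degree $d$. Hence $U(X_{K_d})$ is spanned by the pullback of $e$, on which $q$ takes the value $dq_0$.

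For $i<k$ we have $H_i(\ol X_{K_d};\Z)\cong\bigwedge^i\Z^m$. For any $n$-knot, the $\Z$-torsion subgroups of the homology of the infinite cyclic cover in degrees $i$ and $n-i$ are dual \cite{L77}. As $n=2k-1$, there is no torsion in any degree.
\end{proof}

\subsection{The Blanchfield complex}

We recall what is needed from \cite[Chapters 5 and 6]{O1} and \cite{O2}. The \emph{Blanchfield complex} of $K$ is an $(n+2)$-dimensional symmetric Poincar\'e complex $(C,\phi)$ over $\Lambda$ whose homology is the reduced homology of $\ol X_K$. Its class $\sigma^{DL}(K)$ vanishes if there are two algebraic nullcobordisms $C\to D_\pm$ for which $C\to D_+\oplus D_-$ is a chain equivalence. The element $\omega=(1-z)^{-1}$ of $\Lambda$ satisfies $\omega+\ol\omega=1$.

\begin{lemma}\label{lem:DL}
Suppose $H_*(\ol X_K;\Z)$ has no $\Z$-torsion. If $n$ is odd, suppose also that the Blanchfield form of $K$ is hyperbolic. Then $\sigma^{DL}(K)=0$.
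\end{lemma}

\begin{proof}
Because $\omega+\ol\omega=1$, any complex $D\otimes_\Lambda D$ is a $\Z/2\Z$-equivariant retract of the complex coinduced from it. So a symmetric structure on $D$ is determined by the homology class of its component $\phi_0$ in $D\otimes_\Lambda D$.

It therefore suffices to find a splitting $C\simeq D_+\oplus D_-$ in which both diagonal entries of $\phi_0$ are nullhomotopic. The two projections then extend to symmetric pairs. Their duality maps are the off-diagonal entries of $\phi_0$, which are equivalences, so the pairs are complementary nullcobordisms.

A knot module without $\Z$-torsion has a projective resolution of length one \cite{L77}. Hence $C\simeq\bigoplus_iC^{(i)}$, where $C^{(i)}$ is such a resolution of $H_i(C)$, placed in degrees $i$ and $i+1$. The group $H_{n+2}(C^{(i)}\otimes C^{(j)})$ vanishes for $i+j\leq n$. Collect the summands according to whether $2i$ is less than, equal to or greater than $n+1$. Up to homotopy,
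\[\phi_0=\begin{pmatrix}0&0&a\\0&b&c\\a^*&c^*&g\end{pmatrix},\]
where $*$ denotes the signed transpose. Only the components with $i+j=n+1$ contribute to the map on homology, so $a$ and $b$ are equivalences.

Now change the splitting by a map from the first summand to the other two. Using $a^{-1}$ and the identity $g=\omega g+(\omega g)^*$, this removes $c$ and $g$ without altering $b$. If $n$ is even, the middle summand is zero and we are done. If $n$ is odd, $b$ is the resolution of the Blanchfield form. Two complementary lagrangians then split the middle summand so that the diagonal entries of $b$ vanish.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f=f_4$ if $n=3$ and $f=f_6$ if $n=5$, and put $\kappa=\kappa_f$. This is a homomorphism by Theorem \ref{thm:kappa}, and it satisfies (iv). Its target is free abelian on $\Q_{>0}/\operatorname{N}(F^\times)$.

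As $f$ is irreducible modulo $2$, its Galois group contains an $m$-cycle. By Chebotarev's theorem, infinitely many primes are inert in $F$. The valuation of a norm at an inert prime is divisible by $m$, so these primes lie in distinct classes. Hence $\W_f$ has countably infinite rank.

Every class contains a positive integer, because $m$th powers are norms. Let $d$ run through a set of positive integer representatives. By Proposition \ref{prop:realise}, the elements $\kappa(K_d)=\langle dq_0\rangle$ form a basis of $\W_f$.

A Seifert matrix of $K_d$ is realised, up to $S$-equivalence, by a smooth simple $n$-knot $S_d$ \cite{L70}. For $n=3$ this requires the signature to be divisible by $16$, which holds by Rochlin's theorem because $K_d$ is smooth. The knot $S_d$ has group $\Z$, has the same Blanchfield form $Bl$ as $K_d$, and has no $\Z$-torsion in the homology of its infinite cyclic cover.

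Put $J_d=K_d\#-S_d$. Then $\kappa(J_d)=\kappa(K_d)$ and the group of $J_d$ is $\pi_1(M_0)$, which gives (i) and (iii). Its Blanchfield form $Bl\oplus-Bl$ has the complementary lagrangians $\{(x,x)\}$ and $\{(x,zx)\}$. Lemma \ref{lem:DL} now gives (ii). Finally, sending $\kappa(J_d)$ to $[J_d]$ defines a section of $\kappa$ with image in $\ker\sigma^{DL}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
For each cubic $f$ in Lemma \ref{lem:cubic}, compose $\kappa_f$ with $\W_f\to\Z/2\Z$. Only finitely many of these homomorphisms are non-zero on a given knot, so together they map $\DC_2$ to $\bigoplus_\infty\Z/2\Z$. A Cappell--Shaneson knot associated with one of the cubics maps to the corresponding basis vector. Its infinite cyclic cover has the homotopy type of a punctured $3$-torus, so the knot lies in $\ker\sigma^{DL}$ by Lemma \ref{lem:DL}.
\end{proof}

When $n$ is even we have $\operatorname{N}(-1)=-1$, so the groups $\W_f$ have exponent two. Our method therefore leaves the following question open in even dimensions, as well as in odd dimensions above five.

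\begin{question}
For which $n\geq2$, other than $3$ and $5$, does $\ker\sigma^{DL}$ contain an element of infinite order?
\end{question}

\end{document}
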